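\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}[1]{\mathbb P\{\,#1\,\}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:} }{\hfill$\Box$\par\medskip}

\title{The gradient flow to random zeroes:\\
length of the trajectories and shape of the skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

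\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the Gaussian entire function. The gradient flow of the potential
$U(z)=\log|f(z)|-\frac12|z|^2$ carries almost every point of the plane to a
zero of $f$, and the basins of the zeroes have equal areas. We answer three
questions about this flow posed by Nazarov, Sodin and Volberg.

The probability that the trajectory of a given point is longer than $R$ is
$\exp[-\Theta(R^{3/2}(\log R)^{1/4})]$.

The graph formed by the boundaries of the basins obeys a topological
restriction: it has no vertices of degree one. The reason is deterministic.
We show that the Neumann function of a bounded simply connected plane domain
has no critical points.

On average, a basin has $\frac83$ sides, but fewer than $\frac83$ distinct
neighbours.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

To transport the area measure $m_2$ to a stationary point process is to cut
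the plane into cells of equal area, one for each point. When the cells are
produced by a flow, one may ask how far a particle ends up from its starting
point, how long a route it takes, and how the cells fit together. For the
gradient flow to random zeroes, Nazarov, Sodin and Volberg \cite{NSV} settled
the first of these problems and left the other two open. They are the subject
of this paper.

\medskip
Consider the Gaussian entire function and its potential,
\[
f(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}}\,,\qquad
U(z)=\log|f(z)|-\tfrac12|z|^2,
\]
where the $\xi_k$ are independent with density $\frac1\pi e^{-|\xi|^2}$. The
law of $U$ is invariant under isometries of the plane. The zero set
$\mathcal Z_f$ has intensity $\frac1\pi$, and
$\Delta U=2\pi\sum_{a\in\mathcal Z_f}\delta_a-2$. A {\em gradient curve} is a
non-constant trajectory of the equation $\dot Z=-\nabla U(Z)$.

\begin{definition}[basin, length, travel time]
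The basin $B(a)$ of a zero $a$ consists of $a$ and of all gradient curves that
end at $a$. If $z\in B(a)$, we write $a_z=a$ and $B_z=B(a)$. We denote by
$\ell_z$ the length of the trajectory from $z$ to $a_z$, and by $\tau_z$ the
time the flow takes to traverse it.
\end{definition}

This flow was proposed by Sodin and Tsirelson \cite{ST}. It is proved in
\cite{NSV} that the basins have area $\pi$ and fill the plane, and that
\begin{equation}\label{eq.85}
ce^{-CR^{8/5}}\le\Prob{|z-a_z|>R}\le Ce^{-cR^{8/5}} .
\end{equation}
Here and below, $c$ and $C$ stand for positive absolute constants whose values
may vary. The construction was later carried over to Poisson points in
dimension at least three \cite{CPPR1,CPPR2} and to random points on the sphere
\cite{HPZ}. For other transportations and their tails, see \cite{HHP,HPPS} and
the recent account in \cite{ESY}. As far as we know, the questions from
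\cite[Section~12]{NSV} that we treat have remained open.

\medskip
The first of them asks for the order of decay of the tail of $\ell_z$.

\begin{theorem}[length of the trajectory]\label{th.length}
For every $z\in\C$ and all sufficiently large $R$,
\[
e^{-CR^{3/2}(\log R)^{1/4}}\le\Prob{\ell_z>R}\le e^{-cR^{3/2}(\log R)^{1/4}} .
\]
\end{theorem}

Thus the flow has a fourth characteristic exponent, $\frac32$, in addition to
the exponents $1$, $\frac85$ and $4$ found in \cite{NSV}. Comparison with
\eqref{eq.85} shows that a long trajectory is typically coiled: given
$\ell_z>R$, we have $|z-a_z|\le R^{15/16+o(1)}$ with probability tending to
one. In our example, the trajectory creeps along a spiral whose turns are
about $\sqrt{\log R}$ apart. The main point of the upper bound is that no
slow trajectory can be packed more tightly.

\medskip
The critical points of $U$ are local maxima and saddles. Two gradient curves
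end at each saddle, and two start there. We shall see that, almost surely, the
former come from local maxima and the latter go to zeroes. The {\em skeleton}
is the plane graph whose vertices are the local maxima, and which has one edge
for each saddle, formed by the saddle and the two curves that end at it. Its
faces are the basins.

Let $N_z$ be the number of sides of the face $B_z$; that is, the number of
gradient curves that go from saddles to $a_z$. Let $N^*_z\le N_z$ be the
number of other basins that share an edge with $B_z$. In \cite{NSV} these two
numbers are identified, and their mean is conjectured to be $\frac83$. The
conjecture is true for one of them and false for the other.

\begin{theorem}[sides and neighbours]\label{th.sides}
Almost surely, no gradient curve joins two saddles. Moreover,
$\Ex N_z=\frac83$ and $\Ex N^*_z<\frac83$. The mean degree of a vertex of the
skeleton is $8$.
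\end{theorem}

The third question is whether finite parts of the skeleton obey any
non-trivial topological restriction. Since $f$ is locally close to any given
entire function with positive probability, one might expect that they do not.

\begin{theorem}[no loose ends]\label{th.leaves}
Almost surely, every vertex of the skeleton has degree at least $2$. Vertices
of degree $2$ occur with positive probability.
\end{theorem}

Behind this theorem is a fact of classical potential theory. Let $\Omega$ be
a bounded domain of area $\pi$ and let $a\in\Omega$. A {\em Neumann function}
of $\Omega$ with pole $a$ is a weak solution of $\Delta V=2\pi\delta_a-2$,
$\partial V/\partial n=0$. This means that $V-\log|z-a|$ is smooth in
$\Omega$, has finite Dirichlet integral, and
\begin{equation}\label{eq.neumann}
\int_\Omega\nabla V\cdot\nabla\chi\,dm_2=2\int_\Omega\chi\,dm_2-2\pi\chi(a)
\end{equation}
for all bounded $\chi\in C^\infty(\Omega)$ with finite Dirichlet integral.

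\begin{theorem}[Neumann function]\label{th.neumann}
If $\Omega$ is simply connected, then $V$ has no critical points. Moreover,
$|\nabla V(z)|\ge\frac12 r_\Omega(z)$ for all $z\in\Omega\setminus\{a\}$,
where $r_\Omega(z)$ is the conformal radius of $\Omega$ at $z$.
\end{theorem}

For the Dirichlet Green function, the absence of critical points is immediate
from the Riemann mapping theorem. The Neumann function is not conformally
invariant, and we know of no earlier source for Theorem~\ref{th.neumann}. It
is a counterpart of the hot spots problem for Neumann eigenfunctions
\cite{BB}. No result on that problem, old or recent, is used here.

\medskip
Let us say where the tools come from. From \cite{NSV} we take the relation
between length, time and drop of the potential, the harmonic measure estimate
for curves on which $U$ is very negative, and the averaging used in the lower
bound. Lemma~\ref{lem.exp} is a variant of an estimate in \cite{ST}.
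Lemma~\ref{lem.disk} combines the ``talweg'' argument of D'Acunto and Kurdyka
\cite{DK} with zero counting in the manner of Donnelly and Fefferman
\cite{DF}. The exact power of the logarithm comes from the theorem of
Khavinson and Neumann \cite{KN} on the equation $G(z)=\bar z$, better known
for its use in gravitational lensing. The intensities of critical points in
Section~\ref{sec.sides} are known \cite{DSZ,HKR}, and the value $\frac83$ was
predicted from them in \cite{NSV}.

\section{Preliminaries}

We write $D(w,r)$ for the open disk with center $w$ and radius $r$, $\D$ for
the unit disk, and $|\gamma|$ for the length of $\gamma$.

\subsection{Known facts about the flow}

We use the following results from \cite[Sections 1, 4 and 7]{NSV}.
\begin{itemize}
\item[(A)] Almost surely, the zeroes of $f$ are simple, and the critical
points of $U$ are non-degenerate and do not accumulate. Every gradient curve
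starts at a critical point and ends at a critical point or at a zero. The
basins are open and bounded, have area $\pi$, and cover almost all of $\C$.
\item[(B)] $\Prob{\operatorname{diam}B_0>R}\le Ce^{-cR}$.
\item[(C)] $\Prob{\max_{|z|\le\rho}U>M}\le C\rho^2\exp(-ce^{2M})$ for
$\rho\ge1$ and $M>0$.
\end{itemize}
Each basin is simply connected, since the flow pushes any compact subset of it
into a small disk around the zero. Also, by the divergence theorem,
\begin{equation}\label{eq.div}
\max_{|z-w|=r}|\nabla U(z)|\ge r
\qquad\text{if $\overline{D(w,r)}$ contains no zeroes.}
\end{equation}

The first part of the next lemma is noted in \cite[Section~12.2]{NSV}.

\begin{lemma}\label{lem.time}
We have $\Prob{\tau_0>t}=e^{-2t}$. Furthermore, almost surely, $U$ is a
Neumann function with pole $a$ of each basin $B(a)$.
\end{lemma}

\begin{pf}
Let $B=B(a)$, $B^t=\{z\in B\colon\tau_z>t\}$, and let $G_t$ be the flow of
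$+\nabla U$. It maps $B\setminus\{a\}$ diffeomorphically onto $B^t$. Its
Jacobian is $e^{-2t}$, because $\operatorname{div}\nabla U=-2$. Hence
$m_2(B^t)=\pi e^{-2t}$. Sending the area of $B^t$ to $a$ and applying the mass
transport principle \cite[Section~2]{HPPS}, we get the first statement.

The closure of $B$ contains no other zero, so $U-\log|z-a|$ has bounded
gradient in $B$. For $\chi$ as in \eqref{eq.neumann}, integrate
$\chi(G_tz)-\chi(z)=\int_0^t(\nabla\chi\cdot\nabla U)(G_sz)\,ds$ over $B$:
\[
e^{2t}\int_{B^t}\chi\,dm_2-\int_B\chi\,dm_2
=\int_0^te^{2s}\int_{B^s}\nabla\chi\cdot\nabla U\,dm_2\,ds .
\]
Divide by $t$ and let $t\to0$. The set $B\setminus B^t$ shrinks to $a$ and has
area $2\pi t+o(t)$, so the limit is \eqref{eq.neumann}.
\end{pf}

\subsection{Two Gaussian estimates}

\begin{lemma}\label{lem.exp}
If $A$ is a union of $k$ squares of the grid $3\mathbb Z^2$, then
$\Ex\exp\bigl(\frac19\int_A|U|\,dm_2\bigr)\le C^k$.
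\end{lemma}

\begin{pf}
The exponent is the average of $\sum_j|U(z+w_j)|$ over $z\in[0,3)^2$, where
$w_1,\dots,w_k$ are the lower left corners of the squares. By Jensen's
inequality, it suffices to treat a fixed $z$.

The variables $X_j=f(z+w_j)e^{-|z+w_j|^2/2}$ have covariances of modulus
$e^{-|w_i-w_j|^2/2}$. The off-diagonal row sums are less than $\frac12$, so the
spectrum of the covariance matrix lies in $[\frac12,2]$. Hence the joint
density is at most $\prod_j\frac2\pi e^{-|x_j|^2/2}$. It remains to note that
$e^{|U(z+w_j)|}=\max(|X_j|,|X_j|^{-1})$, and that $\max(|x|,|x|^{-1})$ is
integrable against $e^{-|x|^2/2}dm_2$.
\end{pf}

For an entire function $F=\sum F_kz^k/\sqrt{k!}$, put
$\|F\|^2=\sum|F_k|^2=\frac1\pi\int|F|^2e^{-|z|^2}dm_2$.

\begin{lemma}\label{lem.ball}
Let $\rho$ be large, $\sqrt\rho\le T\le\rho$, and $\|F\|^2\le\rho^2T$. Then
\[
\Prob{|f(z)-F(z)|\,e^{-|z|^2/2}\le e^{-2T}\ \text{ in } D(0,3\rho)}
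\ge e^{-C\rho^2T}.
\]
\end{lemma}

\begin{pf}
By the Cameron--Martin formula and Jensen's inequality, shifting a symmetric
event by $F$ multiplies its probability by at least $e^{-\|F\|^2}$. So we may
assume that $F=0$.

Let $n=\lceil100\rho^2\rceil$. Require that $|\xi_k|\le e^{-3T}$ for $k\le n$
and $|\xi_k|\le k$ for $k>n$. This has probability at least $e^{-C\rho^2T}$.
By the Cauchy--Schwarz inequality, the terms with $k\le n$ add up to at most
$\sqrt{n+1}\,e^{-3T}e^{|z|^2/2}$. For $|z|\le3\rho$, the others add up to at
most $\sum_{k>n}k\,(3\rho\sqrt{e/k})^k\le\sum_{k>n}k2^{-k}\le e^{-\rho^2}$.
\end{pf}

\section{Length of a gradient curve in a square}

This section and the next are deterministic. They apply to any entire function
$f\not\equiv0$.

\begin{lemma}\label{lem.disk}
Suppose that $f$ has no zeroes in $D(z_0,20\varrho)$ and that
$|\nabla U|\le K\varrho$ there, $K\ge2$. Then every gradient curve $\Gamma$
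satisfies $|\Gamma\cap D(z_0,\varrho)|\le C\varrho\log K$.
\end{lemma}

\begin{pf}
Pass to $V(z)=\varrho^{-2}U(z_0+\varrho z)$. Since $\Delta V=-2$, we have
$\nabla V=\bar g-z$, where $g$ is analytic and $|g|\le K+20$ in $D(0,20)$. For
a vector $\lambda\in\D$, put
\[
J=\det\bigl(\nabla|\nabla V|^2+|\nabla V|^2\lambda,\ \nabla V\bigr).
\]
By \eqref{eq.div}, there are points $p_1$, $p_2$ at distance $\frac1{10}$ from
$3$ and $3i$, respectively, with $|\nabla V(p_j)|\ge\frac1{10}$. The value
$J(p_j)$ is an affine function of $\lambda$ whose gradient has length at least
$10^{-3}$. So we can fix $\lambda\in\D$ with $|J(p_1)|,|J(p_2)|\ge c$.

On a line through $p_j$, the function $t\mapsto J(p_j+te^{i\theta})$ extends
analytically to the complex disk $|t|\le10$ and is bounded there by $CK^3$. By
Jensen's formula, it has at most $C\log K$ zeroes with $|t|\le5$. The set
$S_0=\{J=0\}\cap\overline\D$ consists of finitely many points and arcs. The
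two angles $\arg(z-p_j)$ form a coordinate system of bounded distortion on
$\overline\D$, and $S_0$ meets each coordinate line at most $C\log K$ times.
Thus $|S_0|\le C\log K$. Put $S=S_0\cup\partial\D$.

Let $v$ be a regular value of $V$ attained in $\D$. Let $p(v)$ minimize
$e^{\lambda\cdot z}|\nabla V|^2$ on $\{V=v\}\cap\overline\D$. By the Lagrange
multiplier rule, $p(v)\in S$. At every other point of this level set,
$|\nabla V|\ge e^{-1}|\nabla V(p(v))|$. A gradient curve passes through each
level at most once, and its length element is $dv/|\nabla V|$. Therefore its
length in $\D$ is at most
\[
e\int\frac{dv}{|\nabla V(p(v))|}
\le e\int\sum_{p\in S\colon V(p)=v}\frac{dv}{|\nabla V(p)|}\le e\,|S| .
\]
The last step holds because $|dV/ds|\le|\nabla V|$ along $S$.
\end{pf}

For a square $Q$ with center $w$ and side $r\ge2$, set
\[
H(Q)=r^2+\frac1{r^2}\int_{D(w,10r)}|U|\,dm_2 .
\]
Also, let $\delta(z)=\min\bigl(1,\dist(z,\mathcal Z_f)\bigr)$.

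\begin{lemma}\label{lem.square}
Write $H=H(Q)$.
\begin{itemize}
\item[(i)] The disk $D(w,8r)$ contains at most $CH$ zeroes. In $D(w,5r)$,
\[
\overline{\nabla U(z)}=\sum_{a\in\mathcal Z_f\cap D(w,8r)}\frac1{z-a}
+h(z)-\overline{(z-w)},
\]
where $h$ is analytic and $|h|\le CH$. In particular,
$|\nabla U|\le CH/\delta$ there.
\item[(ii)] For $0<\sigma\le1$, the part of any gradient curve that lies in
$Q\cap\{\delta\le\sigma\}$ has length at most $CH\sigma\log(H/\sigma)$.
\end{itemize}
\end{lemma}

\begin{pf}
To count the zeroes, test $\Delta U$ against a non-negative function that
equals $1$ on $D(w,8r)$, is supported in $D(w,10r)$, and has Laplacian at most
$Cr^{-2}$ in absolute value. The function
\[
v(z)=U(z)+\tfrac12|z-w|^2-\sum_{a\in\mathcal Z_f\cap D(w,8r)}\log\frac{|z-a|}r
\]
is harmonic in $D(w,8r)$, and the average of $|v|$ over this disk is at most
$CH$. Thus (i) holds with $h=2\partial v$.

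For $j\ge0$, the set $Q\cap\{2^{-j-1}<\delta\le2^{-j}\}$ can be covered by
$CH$ disks of radius $2^{-j}/100$ centered in this set. For $j=0$ this follows
from $r^2\le H$, and for $j\ge1$ from the bound on the number of zeroes.
Lemma~\ref{lem.disk} applies to each of these disks with $K=C4^jH$. Summing
over $j$ with $2^{-j-1}<\sigma$, we get (ii).
\end{pf}

\section{Slow gradient curves}

With $\sigma=1$, Lemma~\ref{lem.square} bounds the length of a gradient curve
in $Q$ by $CH\log H$. Now we show that for slow curves the factor $\log H$ can
be replaced by a {\em small} one.

\subsection{Approximate solutions of $G(z)=\bar z$}

The theorem of Khavinson and Neumann \cite{KN} says that if $G$ is a rational
function of degree $n\ge2$, then the equation $G(z)=\bar z$ has at most $5n-5$
solutions. If $n\le1$, the equation has at most two isolated solutions. We
turn this into a bound on the set of approximate solutions.

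\begin{lemma}\label{lem.rational}
Let $G$ be a rational function of degree at most $n$, and let $k\ge2$ be an
integer. Put $\varphi(z)=G(z)-\bar z$ and
$E=\{z\in\D\colon e^{-k}<|\varphi(z)|<1/k\}$. Then
\[
\int_E\frac{dm_2}{|\varphi|}\le C(n+k).
\]
\end{lemma}

\begin{pf}
Let $q$ be one of the five functions $1$, $(z-3)^{\pm k}$, $(z-3i)^{\pm k}$,
and put $\Psi=\varphi/q$. The equation $\Psi=y$ can be written as
$G-yq=\bar z$. By Sard's theorem, for almost every $y$ its solutions in $E$
are isolated, so there are at most $5(n+k)$ of them. On $E$ we have
$e^{-3k}\le|\Psi|\le e^{3k}$. The Jacobian of $\Psi$ divided by $|\Psi|^2$ is
\[
j_q=\Bigl|\frac{G'}\varphi-\frac{q'}q\Bigr|^2-\frac1{|\varphi|^2}\,.
\]
By the area formula,
\begin{equation}\label{eq.area}
\int_E|j_q|\,dm_2\le5(n+k)\int_{e^{-3k}\le|y|\le e^{3k}}\frac{dm_2(y)}{|y|^2}
=60\pi k(n+k).
\end{equation}

For $b=3$ and $b=3i$, the values of $j_q$ for $q=(z-b)^{-k}$ and $q=(z-b)^k$
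differ by
\[
4k\,\Re\Bigl(\frac{G'}\varphi\cdot\frac1{\overline{z-b}}\Bigr).
\]
For $z\in\D$, the two vectors $1/(z-b)$ have length at least $\frac14$, and
the angle between them is bounded away from $0$ and $\pi$. Hence
$\sum_q|j_q|\ge ck|G'|/|\varphi|$. On the other hand, at the points of $E$
where $|G'|\le\frac12$, we have
$|j_1|\ge\frac34|\varphi|^{-2}\ge\frac34k/|\varphi|$. So
$k/|\varphi|\le C\sum_q|j_q|$ throughout $E$, and \eqref{eq.area} completes
the proof.
\end{pf}

\subsection{The packing estimate}

\begin{proposition}\label{prop.slow}
Let $R$ be large, $L=\log R$, and $r\ge\sqrt L$. Let $\gamma$ be an arc of a
gradient curve on which $U$ changes by at most $R^{9/10}$. Suppose that
$\gamma$ is covered by finitely many squares $Q$ of side $r$, and that
$\mathcal H=\sum H(Q)\le R^2$. Then
\[
|\gamma|\le\frac{C\mathcal H}{\sqrt L}+CR^{98/100}.
\]
\end{proposition}

\begin{pf}
Put $\sigma=R^{-1/100}$. By Lemma~\ref{lem.square}, the part of $\gamma$ in
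$\{\delta\le\sigma\}$ has length at most
$C\mathcal H\sigma L\le\mathcal H/\sqrt L$.

In the rest of $\gamma$, choose a maximal set of points $z_j$ at mutual
distances at least $\sigma^2$. The disks $D_j=D(z_j,\sigma^2)$ cover that part
of $\gamma$, and the disks $D_j'=D(z_j,\frac12\sigma^2)$ are disjoint. By
Lemmas~\ref{lem.square}(i) and~\ref{lem.disk},
$|\gamma\cap D_j|\le C\sigma^2L\le1$. So we may assume that $\gamma$ is not
contained in any $D'_j$.

Let $\gamma_j$ be a sub-arc of $\gamma$ that goes from $z_j$ to
$\partial D_j'$ inside $D'_j$. Call $j$ {\em slow} if
$\int_{\gamma_j}|\nabla U|\,|dz|\le\sigma^8$. This integral is the drop of $U$
along $\gamma_j$. Hence at most $R^{9/10}\sigma^{-8}=R^{98/100}$ indices are
not slow, and their disks contribute at most $R^{98/100}$ to $|\gamma|$.

Set $E=\{\sigma^3<|\nabla U|<\sigma^2\}$.

\begin{claim}\label{claim.slow}
If $j$ is slow, then $|\gamma\cap D_j|\le C\sigma^2$ and
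$\displaystyle\int_{E\cap D'_j}\frac{dm_2}{|\nabla U|}\ge c\sigma^2L$.
\end{claim}

\begin{pf}[Proof of Claim~\ref{claim.slow}]
Call a radius $\varrho\in(0,\frac12\sigma^2)$ good if the circle
$|z-z_j|=\varrho$ contains a point where $|\nabla U|\le\sigma^4$. The part of
$\gamma_j$ where $|\nabla U|>\sigma^4$ has length at most $\sigma^4$. So the
radii that are not good form a set of measure at most $\sigma^4$.

Write $\nabla U(z_j+z)=\overline{g(z)}-z$. The function $g$ is analytic for
$|z|<\sigma$, and $|g|\le CR^2/\sigma=C\sigma^{-201}$ for
$|z|\le\frac12\sigma$. Let $p$ be its Taylor polynomial of degree $210$. Then,
for $|z|\le100\sigma^2$,
\[
|g-p|\le C\sigma^{-201}(200\sigma)^{211}\le\sigma^2 .
\]
The good radii supply $211$ points in the disk $|z|\le\sigma^2$, at mutual
distances at least $c\sigma^2$, at which $|p|\le3\sigma^2$. By Lagrange
interpolation, $|p|\le C\sigma^2$ for $|z|\le100\sigma^2$, and the same then
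holds for $g$. Consequently, in $D(z_j,20\sigma^2)$ the field $\nabla U$ is
bounded by $C\sigma^2$ and has Lipschitz constant $C$. Lemma~\ref{lem.disk}
with $K=C$ gives the first statement.

Let $\varrho\ge\frac14\sigma^2$ be good. On the circle $|z-z_j|=\varrho$, the
Lipschitz function $|\nabla U|$ takes a value at most $\sigma^4$. By
\eqref{eq.div}, it also takes a value at least $\frac14\sigma^2$. Therefore
\[
\int_{E\cap\{|z-z_j|=\varrho\}}\frac{|dz|}{|\nabla U|}
\ge c\int_{\sigma^3}^{\sigma^2/4}\frac{du}u\ge cL .
\]
Integrating over such $\varrho$, we get the second statement.
\end{pf}

The disks $D'_j$ lie in the union of the disks $D(w,r)$, where $w$ runs over
the centers of the squares. By the claim, the slow indices contribute to
$|\gamma|$ at most
\[
\frac CL\sum_Q\int_{E\cap D(w,r)}\frac{dm_2}{|\nabla U|}\,.
\]
It remains to bound each integral by $C\sqrt L\,H(Q)$.

Cover $D(w,r)$ by $Cr^2/L$ disks $D(z_0,\sqrt L)$, centered in $D(w,r)$, such
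that the disks $D(z_0,4\sqrt L)$ have bounded overlap. Fix one of them, and
let $a_1,\dots,a_n$ be the zeroes in $D(z_0,4\sqrt L)$. By
Lemma~\ref{lem.square}(i),
\[
\overline{\nabla U(z)}=\sum_{i=1}^n\frac1{z-a_i}+h_0(z)-\overline{(z-z_0)},
\]
where $h_0$ is analytic and bounded by $CR^2$ in $D(z_0,2\sqrt L)$. In
$D(z_0,\sqrt L)$, the function $h_0$ is within $1/R$ of its Taylor polynomial
of degree $\lceil10L\rceil$. Hence there is a rational function $G$ of degree
at most $n+\lceil10L\rceil$ such that
\[
\Bigl|\,\overline{\nabla U(z_0+\sqrt L\,\zeta)}
-\sqrt L\,\bigl(G(\zeta)-\bar\zeta\,\bigr)\Bigr|\le\frac1R\,,\qquad\zeta\in\D.
\]
At the points of $E$, the error $1/R$ is less than $\frac12|\nabla U|$, and
$e^{-k}<|G(\zeta)-\bar\zeta|<1/k$ with $k=\lceil L\rceil$.
Lemma~\ref{lem.rational} gives
\[
\int_{E\cap D(z_0,\sqrt L)}\frac{dm_2}{|\nabla U|}\le C\sqrt L\,(n+L).
\]
Over all disks of the cover, the numbers $n$ add up to at most $CH(Q)$, and
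the terms $L$ add up to at most $Cr^2\le CH(Q)$. This is the required bound.
\end{pf}

\section{The upper bound in theorem~\ref{th.length}}

First we show that a curve on which $U$ is very negative cannot meet many
squares. We fix a small absolute constant $\eps_0>0$, specified in the proof.

\begin{lemma}\label{lem.deep}
Let $R$ be large, $R^{1/3}\le M\le R$, and $R\le t\le R^2$. Partition the
plane by a grid of squares of side $r=\eps_0\sqrt M$. Outside an event of
probability at most $e^{-ct}$, we have $U\le\log R$ in $D(0,2R^2)$, and every
curve $\gamma\subset D(0,R^2)$ on which $U\le-M$ satisfies
\[
\sum_{Q\colon Q\cap\gamma\ne\varnothing}H(Q)\le C\Bigl(M+\frac tM\Bigr).
\]
\end{lemma}

\begin{pf}
By (C), the bound $U\le\log R$ fails with probability at most $e^{-cR^2}$.

For a connected family of $k$ squares of the grid, let
$X=\sum\int_{D(w,10r)}|U|\,dm_2$, where $w$ runs over their centers. The disks
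have bounded overlap and are covered by $Ckr^2$ squares of $3\mathbb Z^2$.
By Lemma~\ref{lem.exp}, $\Ex e^{cX}\le e^{Ckr^2}$. So, for a suitable absolute
constant $C_1$, the inequality
\begin{equation}\label{eq.animal}
X\le C_1kr^2+t
\end{equation}
fails with probability at most $e^{-kr^2-ct}$. At most $CR^4C^k$ connected
families of $k$ squares meet $D(0,R^2)$, and $r$ is large. Hence, outside an
event of probability at most $e^{-ct}$, \eqref{eq.animal} holds for all these
families and all $k$.

Apply this to the $k$ squares that meet $\gamma$. We get
$\sum H(Q)\le Ckr^2+t/r^2$. If $k\le25$, we are done. Otherwise, for each of
the centers $w$, the curve joins $D(w,r)$ to the circle $|z-w|=2r$. The
harmonic measure of such a crossing with respect to the slit disk $D(w,2r)$ is
at least an absolute constant $c_0>0$ throughout $D(w,r)$
\cite[Theorem~3-6]{Ah}. The subharmonic function $U+\frac12|z-w|^2$ is at most
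$\log R+2r^2$ in $D(w,2r)$, and at most $-M+2r^2$ on the crossing. Taking
$\eps_0^2=c_0/8$, we get
\[
U\le\log R+2r^2-c_0M\le-\tfrac12c_0M\qquad\text{in }D(w,r).
\]
Thus $X\ge c_0kr^2M$. Since $M$ is large, \eqref{eq.animal} gives
$kr^2\le Ct/M$.
\end{pf}

Now we prove the upper bound, with $z=0$. Let $L=\log R$, let $\kappa>0$ be a
small constant, and put
\[
t=\kappa R^{3/2}L^{1/4},\qquad M=R^{1/2}L^{-1/4},\qquad M'=R^{9/10}.
\]
Discard the events $\{\tau_0>t\}$ and $\{\operatorname{diam}B_0\ge R^2\}$, and
the exceptional events of Lemma~\ref{lem.deep} for $M$ and for $M'$. By
Lemma~\ref{lem.time} and (B), their total probability is at most $e^{-ct}$.
Split the trajectory from $0$ to $a_0$ into three arcs, possibly empty:
\[
\gamma_1\colon\ U\ge-M,\qquad\gamma_2\colon\ -M'\le U<-M,\qquad
\gamma_3\colon\ U<-M'.
\]

Along the flow, the speed is $|\nabla U|$, and $U$ decreases at the rate
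$|\nabla U|^2$. By the Cauchy--Schwarz inequality,
\[
|\gamma_1|^2\le\tau_0\,(M+\log R)\le2tM=2\kappa R^2.
\]
The arc $\gamma_2$ is covered by squares with
$\mathcal H\le C(M+t/M)\le C\kappa R\sqrt L$. By Proposition~\ref{prop.slow},
\[
|\gamma_2|\le C\kappa R+CR^{98/100}.
\]
The arc $\gamma_3$ is covered by squares with
$\sum H(Q)\le C(M'+t/M')\le CR^{9/10}$. By Lemma~\ref{lem.square}(ii) with
$\sigma=1$, we have $|\gamma_3|\le CR^{9/10}L$.

If $\kappa$ is small and $R$ is large, the three lengths add up to less than
$R$. Hence $\Prob{\ell_0>R}\le e^{-ct}$. \hfill$\Box$

\section{The lower bound in theorem~\ref{th.length}}

We construct an entire function whose potential has a gently sloping ridge
along a logarithmic spiral, and then force $f$ to be close to it. Let $\rho$
be large, and put
\[
W=100\sqrt{\log\rho}\,,\qquad\eps=\frac W\rho\,,\qquad T=\frac1\eps\,,
\qquad\mu=\eps+i .
\]

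\subsection{The spiral ridge}

We use the coordinate $\zeta=s+i\eta$ defined by $z=\rho e^{\mu\zeta}$, in the
rectangle $\Pi=\{0<s<T,\ |\eta|<2\eps\}$. Two values of $\zeta$ that give the
same $z$ have imaginary parts differing by a non-zero multiple of
$2\pi\eps/|\mu|^2$, and this number exceeds $4\eps$. So the map is injective on
$\Pi$, and we identify $\Pi$ with its image. We have
$|z|=\rho e^{\eps s-\eta}$. Hence both $|z|$ and $|dz/d\zeta|$ lie between
$\frac12\rho$ and $3\rho$, and
\begin{equation}\label{eq.s}
|s(z)-s(z')|\le4+\frac{2|z-z'|}W\,,\qquad z,z'\in\Pi .
\end{equation}

On $\Pi$, define
\[
F_0=\exp\Bigl(\frac{\rho^2\mu}{2\eps}\,e^{2\eps\zeta}+\zeta-T\Bigr).
\]
Its potential $U_0=\log|F_0|-\frac12|z|^2$ equals
\[
U_0=\rho^2e^{2\eps s}h(\eta)+s-T,\qquad
h(\eta)=\frac{\cos2\eps\eta}2-\frac{\sin2\eps\eta}{2\eps}-\frac{e^{-2\eta}}2\,.
\]
Here $h(0)=h'(0)=0$, and $-3\le h''\le-1$ for $|\eta|\le2\eps$. In particular,
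$U_0\le s-T\le0$ in $\Pi$. Consider two thin tubes around the spiral:
\[
\Pi_1=\{1\le s\le T-1,\ |\eta|\le2/\rho\},\qquad
\Pi_2=\{2\le s\le T-2,\ |\eta|\le1/\rho\}.
\]
In $\Pi_1$ we have $U_0\ge s-T-50$.

\begin{lemma}\label{lem.glue}
There is an entire function $F$ such that $\|F\|^2\le C\rho^2$ and
$|F-F_0|\,e^{-|z|^2/2}\le C\rho^{-10}e^{s-T}$ in $\Pi_1$.
\end{lemma}

\begin{pf}
Take a smooth function $0\le\chi\le1$ with compact support in $\Pi$, equal to
$1$ for $\frac12\le s\le T-\frac12$, $|\eta|\le\eps$, and such that
$|\nabla_z\chi|\le C/W\le1$. Put
\[
u(z)=\frac1\pi\int\frac{e^{(z-y)\bar y}}{z-y}\,F_0(y)\,\bar\partial\chi(y)\,dm_2(y).
\]
Then $\bar\partial u=F_0\bar\partial\chi$, so $F=\chi F_0-u$ is entire.
Moreover,
\[
|u(z)|\,e^{-|z|^2/2}\le\int_{\operatorname{supp}\bar\partial\chi}
\frac{e^{-|z-y|^2/2}}{|z-y|}\,e^{s(y)-T}\,dm_2(y).
\]
The right-hand side is bounded, and has Gaussian decay outside $D(0,3\rho)$.
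This gives $\|F\|^2\le C\rho^2$.

For a point of $\Pi_1$, the $\zeta$-disk of radius $\frac12\eps$ around it
lies in $\{\chi=1\}$. By Koebe's theorem, so does the $z$-disk of radius
$W/16$. Using \eqref{eq.s}, we bound the last integral by
$Ce^{s(z)-T}e^{-W^2/1000}=C\rho^{-10}e^{s(z)-T}$.
\end{pf}

\subsection{Points with long trajectories}

Let $\mathcal E$ be the event of Lemma~\ref{lem.ball} for this $F$. Its
probability is at least $e^{-C\rho^2T}$. On $\mathcal E$ we have
$|f/F_0-1|\le\rho^{-2}$ in $\Pi_1$. By Cauchy's inequality,
$|\nabla_\zeta(U-U_0)|\le C/\rho$ in $\Pi_2$. Hence, by the formula for $U_0$,
\[
\tfrac12\le\partial_sU\le2\quad\text{in }\Pi_2,\qquad
\pm\partial_\eta U<0\quad\text{on the sides }\eta=\pm1/\rho\text{ of }\Pi_2 .
\]

Consider the ascending flow $G_t$ of the field $+\nabla U$. In our coordinate,
it reads $\dot\zeta=|dz/d\zeta|^{-2}\,\nabla_\zeta U$. It cannot leave $\Pi_2$
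through the sides $\eta=\pm1/\rho$. Inside $\Pi_2$, we have
$0<\dot s\le8\rho^{-2}$, and the speed in the $z$-plane is at least
$1/(6\rho)$.

Let $A_0=\Pi_2\cap\{s\le3\}$; this set has area at least $1$. Let
$t_0=\rho^2T/16$. Up to time $t_0$, the ascending trajectories from $A_0$ stay
in $\Pi_2$, and each of them covers a length greater than $R:=\rho T/100$. So
$\ell_z>R$ for almost every $z\in G_{t_0}(A_0)$. This set lies in $D(0,3\rho)$
and has area at least $e^{-2t_0}$. By translation invariance,
\[
9\pi\rho^2\,\Prob{\ell_0>R}=\Ex\,m_2\{z\in D(0,3\rho)\colon\ell_z>R\}
\ge\mathbb P(\mathcal E)\,e^{-2t_0}\ge e^{-C\rho^2T}.
\]
Every large $R$ has the form $\rho T/100=\rho^2/(100W)$. Finally,
\[
\rho^2T=\rho^3/W=(100R)^{3/2}W^{1/2}\le CR^{3/2}(\log R)^{1/4}.
\]
Theorem~\ref{th.length} is proved. \hfill$\Box$

\section{Sides and neighbours}\label{sec.sides}

\subsection{No gradient curve joins two saddles}

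We use Melnikov's criterion \cite[Section~6.1]{Ch}. Let $X_\lambda$ be a
smooth family of planar vector fields, and let $\gamma(t)$ be a trajectory of
$X_0$ that joins two hyperbolic saddles. On a transversal to $\gamma$, measure
the signed distance between the two separatrices of $X_\lambda$ that coincide
with $\gamma$ at $\lambda=0$. The derivative of this distance at $\lambda=0$
is a non-zero multiple of
\[
\int_{-\infty}^\infty
\exp\Bigl(-\int_0^t\operatorname{div}X_0(\gamma(s))\,ds\Bigr)
\det\bigl(X_0,\partial_\lambda X_\lambda|_{\lambda=0}\bigr)(\gamma(t))\,dt .
\]

Let $X_\lambda$ be minus the gradient of the potential of $f+\lambda h$, where
$h$ is entire and $\lambda$ is real. Then $\operatorname{div}X_0=2$, and the
integral equals
\[
\mathcal M(h)=\Im\int(h/f)'\,d\nu,
\]
where $\nu$ is the complex measure $e^{-2t}\dot\gamma(t)\,dt$ carried by
$\gamma$. This measure is finite. Indeed, the eigenvalues of $DX_0$ at a
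saddle add up to $2$, so the positive one exceeds $2$.

Suppose that $\mathcal M(h)=0$ for all $h$ of the form $z^k$ or $iz^k$. Then
$\mathcal M$ vanishes on all entire functions, in particular on $pf$ for every
polynomial $p$. So $\nu$ annihilates all polynomials. But the closure of
$\gamma$ is a Jordan arc of zero area, and by Lavrentiev's theorem polynomials
are dense in the continuous functions on it. Hence $\nu=0$, which is absurd.

It is therefore enough to fix $h=z^k$ or $h=iz^k$ and to rule out connections
with $\mathcal M(h)\ne0$. Condition on all real coordinates of $(\xi_j)$
except the one corresponding to $h$. Then $f=f_0+\lambda h$, where $\lambda$
is a Gaussian variable. Consider the pairs $(\lambda,\gamma)$ in which
$\gamma$ joins two non-degenerate saddles and $\mathcal M(h)\ne0$. By the
criterion, these pairs are isolated from one another in the product of the
real line and the space of compact sets with the Hausdorff metric. This space
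is separable, so there are only countably many such pairs. Thus the set of bad
values of $\lambda$ has probability zero.

\subsection{The mean values}

The critical points of $U$ are the zeroes of the Gaussian field $f'-\bar zf$.
By stationarity, their intensity can be computed from the Kac--Rice formula at
the origin, where
\[
f'(z)-\bar zf(z)=\xi_1+\sqrt2\,\xi_2z-\xi_0\bar z+O(|z|^2).
\]
The Jacobian of this map at $0$ is $2|\xi_2|^2-|\xi_0|^2$. If $\xi_1=0$, the
Hessian determinant of $U$ at $0$ is $1-2|\xi_2|^2/|\xi_0|^2$. So saddles
correspond to a positive Jacobian, and maxima to a negative one. The variables
$|\xi_j|^2$ are independent standard exponentials, and the density of $\xi_1$
at $0$ is $\frac1\pi$. Hence the intensities of saddles and of maxima are
\[
\frac1\pi\Ex\bigl(2|\xi_2|^2-|\xi_0|^2\bigr)^+=\frac4{3\pi}\,,\qquad
\frac1\pi\Ex\bigl(|\xi_0|^2-2|\xi_2|^2\bigr)^+=\frac1{3\pi}\,.
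\]

For each of the two curves that start at a saddle, let the saddle send out the
area measure of the basin in which this curve ends. Each saddle sends mass
$2\pi$, and the density received at $z$ is $N_z$. By the mass transport
principle, $\Ex N_z=2\pi\cdot\frac4{3\pi}=\frac83$. Similarly, let each saddle
send a unit mass to both ends of its edge. This shows that the mean degree of
a vertex is $2\cdot\frac4{3\pi}\big/\frac1{3\pi}=8$.

\subsection{Two basins with two common edges}

\begin{lemma}\label{lem.example}
With positive probability, the skeleton has a vertex of degree $2$ whose two
edges are distinct and separate the same two basins.
\end{lemma}

\begin{pf}
Take a small $\alpha>0$, put $\eps=\alpha^3$, and consider
\[
F(z)=(1+z^2)\exp\bigl(-(\tfrac12+\eps)z^2+\tfrac34z^4\bigr).
\]
Its potential $V$ is even in both $x=\Re z$ and $y=\Im z$. Near the origin,
\[
\partial_xV=x\bigl(-2\eps+x^2-3y^2+O(|z|^4)\bigr),\qquad
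\partial_yV=y\bigl(-2+2\eps+O(|z|^2)\bigr).
\]
Let $S=\{|x|\le\alpha,\ |y|\le\frac12\alpha\}$. The field $-\nabla V$ enters
$S$ through the vertical sides and leaves it through the horizontal ones.
There are exactly three critical points in $S$, all non-degenerate: a maximum
at $0$ and two saddles on the real axis. Of the two curves that end at each
saddle, one comes from $0$, and the other enters $S$ through a vertical side.
The two curves that start at each saddle leave $S$ through the top and the
bottom.

We check that every trajectory from the top side ends at $i$. The function
$V(iy)=\log(1-y^2)+\eps y^2+\frac34y^4$ has negative derivative on $(0,1)$,
also when $\eps=0$. So, for a fixed small $y_0>0$, some fixed neighbourhood of
$iy_0$ is attracted to $i$ for all small $\eps$. Follow a trajectory from the
top side. As long as $\frac12\alpha\le y\le y_0$ and $|x|\le2\alpha$, it
satisfies $|dx/dy|\le Cy|x|$. If $y_0$ is small enough, it therefore reaches
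the height $y_0$ with $|x|\le2\alpha$. If $\alpha$ is small enough, it then
ends at $i$. By symmetry, the bottom side is attracted to $-i$.

Thus a curve that starts at the maximum ends either at $\pm i$ or at one of
the two saddles. The maximum has degree $2$, and both of its edges separate
the basin of $i$ from that of $-i$. All the properties listed persist under
perturbations of $F$ that are uniformly small on a large disk, and $f$ is such
a perturbation with positive probability.
\end{pf}

On the event of the lemma, $N^*_z<N_z$ on a set of positive area. By
stationarity, $\Prob{N_0^*<N_0}>0$. Hence $\Ex N_z^*<\frac83$, and
Theorem~\ref{th.sides} is proved. \hfill$\Box$

\section{The skeleton has no loose ends}

\subsection{Proof of theorem~\ref{th.neumann}}

Fix $z_0\in\Omega\setminus\{a\}$. Let
$\phi(\zeta)=z_0+\sum_{j\ge1}c_j\zeta^j$ map $\D$ conformally onto $\Omega$.
Then $|c_1|=r_\Omega(z_0)$, and $\sum j|c_j|^2=1$ because $\Omega$ has area
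$\pi$. Put $v=V\circ\phi$ and $b=\phi^{-1}(a)\ne0$. By the conformal
invariance of the Dirichlet integral, $v\in W^{1,1}(\D)$, and
\eqref{eq.neumann} gives
\begin{equation}\label{eq.disk}
\int_\D\nabla v\cdot\nabla\chi\,dm_2
=2\int_\D\chi\,|\phi'|^2\,dm_2-2\pi\chi(b)
\end{equation}
for all $\chi\in C^\infty(\overline\D)$, real or complex valued.

Let $\theta\ge0$ be a smooth radial function of integral $1$, supported in a
small disk around $0$. Take $\chi=\bar\zeta+\frac1\zeta*\theta$. Outside this
disk, $\chi=\bar\zeta+1/\zeta$, so the normal derivative of $\chi$ vanishes on
the unit circle. Also, $\Delta\chi=4\pi\,\partial\theta$. By Green's formula,
the left-hand side of \eqref{eq.disk} equals
$4\pi\int\theta\,\partial v\,dm_2$. Shrinking the support of $\theta$, we get
\begin{equation}\label{eq.grad}
2\partial v(0)=\frac1\pi\int_\D\Bigl(\frac1\zeta+\bar\zeta\Bigr)|\phi'|^2\,dm_2
-\Bigl(\frac1b+\bar b\Bigr).
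\end{equation}

The last term has modulus $|b|^{-1}+|b|\ge2$. Expanding $\phi'$ in its Taylor
series, we find that the first term equals
$\sum_{j\ge1}(2j+1)\,c_{j+1}\bar c_j$. Its modulus is at most
\[
\sum_{j\ge1}\bigl(j+\tfrac12\bigr)\bigl(|c_j|^2+|c_{j+1}|^2\bigr)
=2\sum_{j\ge1}j|c_j|^2-\tfrac12|c_1|^2=2-\tfrac12|c_1|^2 .
\]
Therefore $|c_1|\,|\nabla V(z_0)|=|2\partial v(0)|\ge\frac12|c_1|^2$.
\hfill$\Box$

\subsection{Proof of theorem~\ref{th.leaves}}

The second statement is contained in Lemma~\ref{lem.example}. To prove the
first, let $m$ be a local maximum. Let $D$ be the component of
$\{U>U(m)-\eps\}$ that contains $m$. If $\eps$ is small, then $\overline D$ is
a closed topological disk, and $\overline D\setminus\{m\}$ is foliated by the
gradient curves that start at $m$. Each of them crosses $\partial D$ once. The
degree of $m$ is the number of these curves that end at saddles. On the rest
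of $\partial D$, the function $z\mapsto a_z$ is locally constant.

Suppose that the degree is at most $1$. Then the rest of $\partial D$ is
connected, so it lies in a single basin $B=B(a)$. The degree cannot be $0$:
the simply connected domain $B$ would contain $\partial D$ but not $m$. Hence
$\overline D\setminus B$ is a single arc $\beta$, which joins $m$ to a point
$p\in\partial D$.

Put $\Omega=B\cup D$. The complement $K$ of $B$ in the Riemann sphere is
connected, and $K\cap\overline D=\beta$. Collapsing $\beta$ to $p$ maps $K$
continuously onto $K\setminus D$, which is the complement of $\Omega$. So this
complement is connected, and $\Omega$ is simply connected.

The set $\Omega\setminus B$ has zero area and contains no zeroes of $f$. Hence
$\Omega$ has area $\pi$ and, by Lemma~\ref{lem.time}, $U$ is its Neumann
function with pole $a$. But $m\in\Omega$ and $\nabla U(m)=0$. This contradicts
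Theorem~\ref{th.neumann}. \hfill$\Box$

\section{Discussion and questions}

\subsection{The tail of the number of sides}

We have not determined the tail of $N_z$, which is also asked for in
\cite{NSV}. The following count is only heuristic. If a basin has $n$ sides,
its saddles should be spread over a region of diameter about $\sqrt n$.
Suppose that the curves from these saddles reach the zero along a common
trench where $U\approx-M$. The trench has probability about
$\exp(-\sqrt n\,M^{3/2})$. Each curve needs time about $n/M$, so it must hit a
part of the basin whose area is exponentially small in $n/M$. If these $n$
constraints are roughly independent, the best choice is $M=n^{3/5}$.

\begin{question}
Is $\log\Prob{N_z>n}$ of order $-n^{7/5}$?
\end{question}

\subsection{Further restrictions on the skeleton}

Theorem~\ref{th.leaves} shows that restrictions exist, but it does not list
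them all.

\begin{question}
Which finite plane maps without vertices of degree $1$ occur as unions of
basins?
\end{question}

The proof of Theorem~\ref{th.neumann} uses the fact that the flat area
element, pulled back to the disk, is the squared modulus of an analytic
function. This fails on the sphere, where the classification of skeletons
requested in \cite{NSV} remains open. A first step would be to answer the
following.

\begin{question}
Is the Neumann function of a simply connected spherical domain free of
critical points, provided that the domain has at most half the area of the
sphere?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ah} L.~Ahlfors, {\em Conformal Invariants}, McGraw-Hill, 1973.

\bibitem{BB} R.~Ba\~nuelos, K.~Burdzy, On the ``hot spots'' conjecture of
J.~Rauch, J. Funct. Anal. 164 (1999).

\bibitem{CPPR1} S.~Chatterjee, R.~Peled, Y.~Peres, D.~Romik, Gravitational
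allocation to Poisson points, Ann. of Math. 172 (2010).

\bibitem{CPPR2} S.~Chatterjee, R.~Peled, Y.~Peres, D.~Romik, Phase transitions
in gravitational allocation, Geom. Funct. Anal. 20 (2010).

\bibitem{Ch} C.~Chicone, {\em Ordinary Differential Equations with
Applications}, 2nd ed., Springer, 2006.

\bibitem{DK} D.~D'Acunto, K.~Kurdyka, Bounding the length of gradient
trajectories, Ann. Polon. Math. 127 (2021).

\bibitem{DF} H.~Donnelly, C.~Fefferman, Nodal sets of eigenfunctions on
Riemannian manifolds, Invent. Math. 93 (1988).

\bibitem{DSZ} M.~Douglas, B.~Shiffman, S.~Zelditch, Critical points and
supersymmetric vacua I, Comm. Math. Phys. 252 (2004).

\bibitem{ESY} D.~Elboim, Y.~Spinka, O.~Yakir, Optimal matchings of randomly
perturbed lattices, arXiv:2506.16873.

\bibitem{HKR} A.~Haimi, G.~Koliander, J.~L.~Romero, Zeros of Gaussian
Weyl--Heisenberg functions and hyperuniformity of charge, J. Stat. Phys. 187
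(2022).

\bibitem{HHP} C.~Hoffman, A.~Holroyd, Y.~Peres, A stable marriage of Poisson
and Lebesgue, Ann. Probab. 34 (2006).

\bibitem{HPZ} N.~Holden, Y.~Peres, A.~Zhai, Gravitational allocation for
uniform points on the sphere, Ann. Probab. 49 (2021).

\bibitem{HPPS} A.~Holroyd, R.~Pemantle, Y.~Peres, O.~Schramm, Poisson
matching, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009).

\bibitem{KN} D.~Khavinson, G.~Neumann, On the number of zeros of certain
rational harmonic functions, Proc. Amer. Math. Soc. 134 (2006).

\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg, Transportation to random
zeroes by the gradient flow, Geom. Funct. Anal. 17 (2007).

\bibitem{ST} M.~Sodin, B.~Tsirelson, Random complex zeroes, II. Perturbed
lattice, Israel J. Math. 152 (2006).

\end{thebibliography}

\end{document}
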